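# The shape-Wilf order on matchings for patterns of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelínek proved that it is easier for a matching to avoid three crossing edges than to avoid two nested edges crossed by a third. We prove the corresponding statement for k edges, for every k and every base. We determine exactly when the inequality is strict, and show that the total counts differ exponentially. We also prove the skew shape conjecture, which extends the other inequality known for size three to all sizes. Finally, we answer a question of Jelínek by showing that the patterns of size k fall into $k!\,e^{-O(\sqrt k\log k)}$ shape-Wilf classes.

## 1. Introduction

We use the conventions of [1]. A *matching* of size $n$ is a perfect matching on $[2n]$. Its *base* is the Dyck word with a 0 at each left endpoint (*opener*) and a 1 at each right endpoint (*closer*). The *height* at time $s$ is the number of 0s minus the number of 1s among the first $s$ letters. A *peak* is a time between a 0 and an immediately following 1.

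For $\sigma\in S_k$, the matching $M_\sigma$ has edges $\{i,k+\sigma(i)\}$. Let $g(w,\sigma)$ count the matchings with base $w$ that avoid $M_\sigma$, and let $g_n(\sigma)$ count all those of size $n$. Then $a_n(\sigma)=g(0^n1^n,\sigma)$ is the number of $\sigma$-avoiding permutations of length $n$.

Write $\sigma\preceq\sigma'$ if $g(w,\sigma)\le g(w,\sigma')$ for all $w$. Write $\sigma\cong\sigma'$ (*shape-Wilf equivalence*) if equality always holds, and $\sigma\prec\sigma'$ if $\sigma\preceq\sigma'$ but $\sigma\not\cong\sigma'$.

Let $I_k=12\cdots k$ and $J_k=k\cdots21$, so that $M_{I_k}$ is a $k$-crossing and $M_{J_k}$ is a $k$-nesting. Direct and skew sums are written $\oplus$ and $\ominus$. Put
$$\tau_k=1\oplus J_{k-1},\qquad \bar\tau_k=J_{k-1}\oplus1 .$$
The matching $M_{\tau_k}$ consists of $k-1$ nested edges, all crossed from the left by one more edge. Its mirror image is $M_{\bar\tau_k}$.

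### Previous results

For size three the order is
$$213\cong132\ \prec\ 123\cong321\cong231\ \prec\ 312. \tag{1}$$
The main theorem of [1] shows that $M_{132}$ is equivalent to a mirror-symmetric family containing $M_{123}$. This gives $132\prec123$, and reproves the equivalence $213\cong132$ of Stankova and West [4]. Stankova [5] proved both inequalities in (1) and found the bases on which they are strict. Bloom and Elizalde [6] computed $g_n(132)$, which has growth rate 12, against 16 for $g_n(123)$.

For larger patterns the following is known.

* $I_k\cong J_k$ [2, 3], and $\lim g_n(I_k)^{1/n}=4(k-1)^2$ [7].
* If $\sigma\preceq\sigma'$, then $\sigma\ominus\beta\preceq\sigma'\ominus\beta$ for every $\beta$ [2], [5, Prop. 1]. With the symmetries of the square, this gives $a_n(\tau_k)=a_n(I_k)$. It does not compare $\tau_k$ with $I_k$ on other bases, since neither is a skew sum.
* The *skew shape conjecture* [8] asserts that every skew shape has at least as many $I_t$-avoiding as $J_t$-avoiding transversals. It was proved for $t\le2$ by Jelínek and by Burstein and Pantone (see [8, 9]), and for a special class of shapes by Jelínek and Karpilovskij [8].
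* Bóna [10] proved that $\lim a_n(\sigma)^{1/n}\ge\lim a_n(I_k)^{1/n}$ for every *layered* $\sigma\in S_k$, that is, every direct sum of decreasing permutations. He recently proved strictness in many cases [11].

Jelínek [1, §4] asked for an estimate of the number of $\cong$-classes. I know of no superexponential lower bound in the literature. See [14] for a recent account of shape-Wilf equivalence.

### New results

**Theorem 1.** *Let $k\ge3$ and $\mu=4(k-1)^2$.*

*(a) For every base $w$, we have $g(w,\tau_k)\le g(w,I_k)$.*

*(b) The inequality is strict if and only if $w$ has two peaks of height at least $k$ between which the height never drops below 2. In particular, $g_n(\tau_k)<g_n(I_k)$ for all $n>k$.*

*(c) We have $\limsup g_n(\tau_k)^{1/n}\le\mu\,(1-\mu^{-k-1})^2<\mu=\lim g_n(I_k)^{1/n}$.*

*By reflection, the same holds for $\bar\tau_k$.*

**Theorem 2.** *(a) The skew shape conjecture holds for every $t$.*

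*(b) If $t\ge2$, $\alpha$ is a nonempty permutation and $\beta$ is any permutation, possibly empty, then*
$$\alpha\ominus J_t\ominus\beta\ \prec\ \alpha\ominus I_t\ominus\beta .$$
*If $\beta$ is also nonempty, the inequality between the numbers $a_n$ is strict for all $n\ge2|\alpha|+2|\beta|+t+1$.*

*(c) For every layered $\sigma\in S_k$ and every $n$, we have $a_n(I_k)\le a_n(\sigma)$.*

**Theorem 3.** *For $k\ge64$, the number of $\cong$-classes in $S_k$ is at least $\lfloor k-6\sqrt k-10\rfloor!$. It therefore equals $k!\,e^{-O(\sqrt k\log k)}$.*

Theorems 1 and 2 extend both inequalities in (1) to every $k\ge3$:
$$\tau_k,\ \bar\tau_k\ \prec\ I_k\cong J_k\ \prec\ k\,1\,2\cdots(k-1).$$

We also show in Section 4 that $\tau_k\not\cong\bar\tau_k$ for $k\ge4$. So no mirror-symmetric family is equivalent to $M_{\tau_k}$ for these $k$, and the theorem of [1] cannot be extended in its original form. We keep the idea from [1] of building a matching from left to right, but we attach a representation of $GL_{k-1}$ to each stage.

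## 2. Proof of Theorem 1

Throughout this section, $t=k-1\ge2$.

### 2.1. States

Read $w$ from left to right. The openers not yet matched are the *stubs*, numbered $1,\dots,h$ from the left. Each closer chooses a stub, and complete sequences of choices correspond bijectively to matchings with base $w$.

A *constraint* is a pair $(B,c)$, where $B$ is an interval of stubs, possibly empty, and $c\in\mathbb Z$. It *holds* in the finished matching if the largest nesting among the edges starting in $B$ has size at most $c$. A *state* $\rho$ is a finite set of constraints on the current stubs.

We start with the empty state. An opener adds a stub and leaves the constraints unchanged. If a closer chooses stub $i$, the new state $\rho^i$ consists of the following constraints, with the stubs then renumbered:

1. $(B\setminus\{i\},c)$ for each $(B,c)\in\rho$;
2. $(B\cap[1,i-1],\,c-1)$ for each $(B,c)\in\rho$ with $i\in B$;
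3. $([i+1,h],\,t-1)$.

The edge from stub $i$ closes before the edges from all other stubs. Among these edges it can only be the innermost edge of a nesting, and it lies below exactly those starting to its left. Hence $(B,c)$ holds if and only if its descendants under rules 1 and 2 hold.

The matching avoids $M_{\tau_k}$ if and only if all constraints created by rule 3 hold. At the end all intervals are empty. Therefore *the matching avoids $M_{\tau_k}$ if and only if every constraint in its final state has $c\ge0$.*

A constraint with $c\ge|B|$ is vacuous, and so are its descendants. We discard such constraints.

### 2.2. Modules

Let $V=\mathbb R^t$. A *module* is a finite-dimensional rational representation of $GL(V)$. We use complete reducibility, Pieri's rule and Schur–Weyl duality [16]. Sums of modules are direct sums, and $X\le Y$ means that $X$ is isomorphic to a submodule of $Y$, or equivalently to a subquotient.

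Give $V^{\otimes h}$ the standard inner product. Since $GL(V)$ is closed under transposition, orthogonal projection onto a submodule is equivariant.

For a polynomial module $X$, put $U(X)=X\otimes V$, and let $D(X)$ be the largest polynomial submodule of $\operatorname{Hom}(V,X)=X\otimes V^*$. The irreducible polynomial modules are indexed by partitions with at most $t$ rows. By Pieri's rule, $U$ adds a box and $D$ removes a box, in all possible ways within this set of partitions. For a binary word $w$, let $w(X)$ be the result of applying $U$ for each 0 and $D$ for each 1, from left to right.

By [3], $g(w,I_k)$ counts the walks from $\varnothing$ to $\varnothing$ on partitions with at most $t$ rows that add a box at each 0 of $w$ and remove a box at each 1. Thus, with $\mathbb R$ the trivial module,
$$g(w,I_k)=\dim w(\mathbb R). \tag{2}$$

Say that vectors $v_1,\dots,v_h$ *satisfy* $\rho$ if $\dim\operatorname{span}(v_j:j\in B)\le c$ for all $(B,c)\in\rho$. This property is preserved by linear maps. Define the module
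$$T_\rho=\operatorname{span}\{v_1\otimes\cdots\otimes v_h:\ v_1,\dots,v_h\in V\text{ satisfy }\rho\}.$$
An opener replaces $T_\rho$ by $U(T_\rho)$. For a final state, $T_\rho$ is $\mathbb R$ if the matching avoids $M_{\tau_k}$, and is 0 otherwise. The key step concerns closers.

**Proposition 4.** *For every state $\rho$ on $h\ge1$ stubs, $\ \sum_{i=1}^hT_{\rho^i}\le D(T_\rho)$.*

Given this, induction shows that for each prefix $w'$ of $w$,
$$\sum T_\rho\le w'(\mathbb R), \tag{3}$$
where the sum runs over all sequences of choices along $w'$, and $\rho$ is the resulting state. Taking $w'=w$ and using (2) proves Theorem 1(a).

### 2.3. Proof of Proposition 4

We need a perturbation lemma. It is in the spirit of the degenerations of interval rank conditions in [15].

**Lemma 5.** *Let $W=V\oplus\mathbb R$, and let $\mathcal A$ and $\mathcal C$ be chains of subspaces of $V$. For $\varepsilon\ne0$ there are $L=L_\varepsilon\in GL(W)$ and $z=z_\varepsilon\in W\setminus V$, with $L_\varepsilon\to\mathrm{id}$ as $\varepsilon\to0$, such that*
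$$\dim(A+\mathbb Rz+LC)\le\max\{\dim(A+C),\ \dim A+1\}$$
*for all $A\in\mathcal A$ and $C\in\mathcal C$.*

*Proof.* Refine $\mathcal A\cup\{V\}$ and $\mathcal C$ to complete flags of $W$. Two complete flags have a common adapted basis. So there are a basis $b_1,\dots,b_{t+1}$ and a permutation $\omega$ such that the flags consist of the spaces $\langle b_1,\dots,b_j\rangle$ and $\langle b_{\omega(1)},\dots,b_{\omega(j)}\rangle$, respectively.

Let $f_1,\dots,f_\ell$ be the basis vectors indexed by the left-to-right maxima of $\omega$, in order. Then $f_\ell=b_{t+1}$ is the only basis vector outside $V$. Put
$$Lf_s=f_s+\varepsilon f_{s+1}+\dots+\varepsilon^{\ell-s}f_\ell ,$$
let $L$ fix the other basis vectors, and put $z=Lf_1$. Then $z\notin V$, and
$$Lf_s\in\langle f_1,\dots,f_{j-1},Lf_j\rangle\qquad(s\le j). \tag{4}$$

Among the $f_s$, the space $A$ contains exactly $f_1,\dots,f_p$ for some $p<\ell$, and $C$ contains exactly $f_1,\dots,f_r$ for some $r$.

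If $r\le p$, then $C\subseteq A$, because the basis vector of largest index in a nonzero $C$ is $f_r$. By (4), $A+\mathbb Rz+LC\subseteq A+\mathbb R\,Lf_{p+1}$.

If $r>p$, take the basis vectors lying in $A+C$ and replace $f_r$ by $Lf_r$. The span of the resulting vectors contains $A$, since $f_r\notin A$. By (4) it contains $z$ and $LC$. Its dimension is at most $\dim(A+C)$. ∎

For $v\in V$ and $\xi\in V^{\otimes(h-1)}$, let $\operatorname{ins}_j(v,\xi)\in V^{\otimes h}$ be obtained by inserting $v$ as the $j$-th tensor factor. Define the equivariant map
$$\Psi_h:\bigoplus_{j=1}^hV^{\otimes(h-1)}\to\operatorname{Hom}(V,V^{\otimes h}),\qquad \Psi_h(\xi_1,\dots,\xi_h)(v)=\sum_j\operatorname{ins}_j(v,\xi_j),$$
and put
$$G_i=\{\Psi_h(\xi):\ \xi_j=0\text{ for }j<i\}\cap\operatorname{Hom}(V,T_\rho).$$
These are polynomial modules, so $D(T_\rho)\supseteq G_1\supseteq\dots\supseteq G_{h+1}=0$. It suffices to prove that
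$$T_{\rho^i}\le G_i/G_{i+1}. \tag{5}$$

Let $F_i\subseteq V^{\otimes(h-1)}$ be spanned by the tensors $y=y_1\otimes\dots\otimes y_{h-1}$ for which $y_i,\dots,y_{h-1}$ do not span $V$. Let $P_i$ be the orthogonal projection onto $F_i$. By rule 3, $T_{\rho^i}\subseteq F_i$.

*Step 1: the rule $\Psi_h(0,\dots,0,\xi_i,\dots,\xi_h)\mapsto P_i\xi_i$ defines a map $\theta_i:G_i\to F_i$.*

Take a spanning tensor $y$ of $F_i$ and a unit vector $v$ orthogonal to $y_i,\dots,y_{h-1}$. For $j>i$, the $j$-th factor of $\operatorname{ins}_i(v,y)$ is $y_{j-1}$, which is orthogonal to $v$. So $\operatorname{ins}_i(v,y)$ is orthogonal to $\operatorname{ins}_j(v,\xi_j)$. Hence
$$\langle\Psi_h(\xi)(v),\ \operatorname{ins}_i(v,y)\rangle=\langle\xi_i,y\rangle .$$
Thus $\Psi_h(\xi)$ determines $P_i\xi_i$. The map $\theta_i$ is equivariant and vanishes on $G_{i+1}$.

*Step 2: the image of $\theta_i$ contains $T_{\rho^i}$.*

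Let $y_1,\dots,y_{h-1}\in V$ satisfy $\rho^i$, and let $y$ be their tensor product. Apply Lemma 5 to the chains formed by the spaces $\langle y_l,\dots,y_{i-1}\rangle$ for $l\le i$ and the spaces $\langle y_i,\dots,y_{r-1}\rangle$ for $r\ge i$. We claim that the $h$ vectors
$$y_1,\dots,y_{i-1},\ z,\ Ly_i,\dots,Ly_{h-1}\in W$$
satisfy $\rho$. A constraint whose interval omits $i$ is satisfied by rule 1. For a constraint $([l,r],c)$ with $l\le i\le r$, rules 1 and 2 give $\dim(A+C)\le c$ and $\dim A\le c-1$ for the corresponding spaces $A$ and $C$. The lemma then gives the claim.

Write these $h$ vectors as $(u_j,x_j)\in V\oplus\mathbb R$. Then $x_j=0$ for $j<i$, and $x_i\ne0$. For $v\in V$ and $s\in\mathbb R$, apply the linear map $(u,x)\mapsto u+sxv$. This shows that
$$(u_1+sx_1v)\otimes\dots\otimes(u_h+sx_hv)\in T_\rho .$$
The coefficient of $s$ therefore lies in $T_\rho$. It equals $\Psi_h(\xi)(v)$, where $\xi_j=x_j\bigotimes_{l\ne j}u_l$. So $\Psi_h(\xi)\in G_i$, and the image of $\theta_i$ contains $P_i\big(\bigotimes_{l\ne i}u_l\big)$.

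As $\varepsilon\to0$, this vector tends to $P_iy=y$. The image is a subspace independent of $\varepsilon$, so it contains $y$. This proves (5) and Proposition 4. ∎

### 2.4. A surplus

**Lemma 6.** *Let $2\le a\le t<m$. Let $\rho$ be a state on $q+m$ stubs, consisting of a state $\rho'$ on the first $q$ stubs and the constraint $([q+1,q+a],\,a-1)$. Then*
$$\sum_iT_{\rho^i}+T_{\rho'}\otimes E\ \le\ D(T_\rho)$$
*for a nonzero polynomial module $E$ of degree $m-1$. If $m=t+1$, then $E\ge\det$.*

*Proof.* **The case $q=0$, $\rho'=\varnothing$.** Here $h=m$. For $j\in\{1,a\}$, let $F_j^\circ$ be spanned by those spanning tensors of $F_j$ in which $y_1,\dots,y_{a-1}$ are linearly dependent. Rules 1–3 give:

* $T_{\rho^j}=F_j$ for $j<a$;
* $T_{\rho^a}=F_a^\circ$;
* for $j>a$, $T_{\rho^j}$ is spanned by the spanning tensors of $F_j$ in which $y_1,\dots,y_a$ are dependent.

Put $X_1=F_1^\circ$, $X_a=F_a$, and $X_j=T_{\rho^j}$ for the other $j$. We claim that $\sum_jX_j\le D(T_\rho)$.

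Consider the contraction map
$$T_\rho\otimes V^*\to\bigoplus_{j=1}^mV^{\otimes(m-1)},\qquad u_1\otimes\dots\otimes u_m\otimes\phi\mapsto\Big(\phi(u_j)\bigotimes_{l\ne j}u_l\Big)_j .$$
Its image is polynomial, and hence is $\le D(T_\rho)$. Filter the image by the position of the last nonzero coordinate. It suffices to show, for each $y$ in a spanning set of $X_j$, that some element of the image has $j$-th coordinate $y$ and all later coordinates zero.

Take a spanning tensor $y$ of $X_j$ and a functional $\phi\ne0$ vanishing on $y_j,\dots,y_{m-1}$. We need a vector $u$ with $\phi(u)\ne0$ such that the first $a$ factors of $\operatorname{ins}_j(u,y)$ are dependent. If $j=1$ or $j>a$, any $u\notin\ker\phi$ works. If $1<j\le a$, then $y_1$ is unrestricted. Since the vectors outside $\ker\phi$ span $V$, we may assume $\phi(y_1)\ne0$ and take $u=y_1$. This proves the claim.

Let $\operatorname{Alt}$ be the idempotent that antisymmetrizes the first $a-1$ factors. For any subspace $H\subseteq V$, its kernel on $H^{\otimes(a-1)}$ is spanned by the pure tensors with dependent factors. Now $F_1$ is the sum of the spaces $H^{\otimes(m-1)}$ over hyperplanes $H$, while $F_a$ puts no restriction on the first $a-1$ factors. Hence $F_j=F_j^\circ\oplus\operatorname{Alt}F_j$ for $j\in\{1,a\}$. Since $F_1\subseteq F_a$, we obtain
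$$\sum_jX_j\simeq\sum_jT_{\rho^j}+E,\qquad E=\operatorname{Alt}F_a/\operatorname{Alt}F_1 .$$

Let $e_1,\dots,e_t$ be the standard basis of $V$, and consider the functional
$$\delta(y)=\det(y_1,\dots,y_t)\prod_{j>t}\langle y_j,e_t\rangle .$$
It satisfies $\delta\circ\operatorname{Alt}=\delta$ and vanishes on $F_1$. It equals 1 on $e_1\otimes\dots\otimes e_t\otimes e_t^{\otimes(m-1-t)}\in F_a$. So $E\ne0$. If $m=t+1$, then $\delta$ maps $E$ equivariantly onto $\det$.

**The general case.** Let $\eta$ be the state on $m$ stubs just considered. Then $T_\rho=T_{\rho'}\otimes T_\eta$ and $T_{\rho^{q+j}}=T_{\rho'}\otimes T_{\eta^j}$. By (5) for $i\le q$ and the first case, it suffices to prove that $G_{q+1}\supseteq T_{\rho'}\otimes D(T_\eta)$. This follows once we know that $D(T_\eta)\subseteq\operatorname{im}\Psi_m$.

Each irreducible summand of $D(T_\eta)$ is polynomial of degree $m-1$. It is therefore the image of an equivariant map $V^{\otimes(m-1)}\to\operatorname{Hom}(V,V^{\otimes m})$. Such a map amounts to an equivariant endomorphism of $V^{\otimes m}$. By Schur–Weyl duality, this is a linear combination of permutations of the factors. So the summand lies in $\operatorname{im}\Psi_m$. ∎

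### 2.5. Proof of Theorem 1(b)

Suppose that $w$ has two peaks of height at least $k$, and that the minimum height between them is $d\ge2$. Put $d'=\max(d,t)$, and consider the first step after the first of these peaks that descends from $d'+1$ to $d'$. At this step, choose the stub with exactly $t$ stubs to its right. At every other closer before the second peak, choose the last stub.

The exceptional step creates the constraint $([d'-t+1,d'],\,t-1)$. All other constraints created by rule 3 are vacuous.

* If $d\ge t$, this constraint is unchanged at the second peak, whose height exceeds $d$.
* If $d<t$, it has become $([1,d],\,d-1)$ at the second peak, whose height exceeds $t$.

In both cases Lemma 6 applies at the second peak, with $T_{\rho'}=V^{\otimes q}\ne0$. So after the next letter, the two sides of (3) differ by a nonzero module. The operator $U$ preserves nonzeroness, and so does $D$ in positive degree. The difference therefore survives to the end of $w$, and the inequality is strict. For $n>k$, the base $0^k101^k(01)^{n-k-1}$ is of this kind.

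Conversely, suppose that any two peaks of height at least $k$ are separated by a time of height at most 1. Let $\pi_s$ be the permutation giving the order in which the stubs present at time $s$ are closed. A matching avoids $M_\sigma$, for $\sigma\in S_k$, exactly when $\pi_s$ avoids $\sigma$ at every peak $s$ of height $h_s\ge k$.

In a uniformly random matching with base $w$, the closers choose their stubs uniformly and independently. Given the choices up to time $s$, the permutation $\pi_s$ is uniform. It is determined by the choices up to the next time of height at most 1. Hence the permutations at the peaks of height at least $k$ are independent, and the probability of avoiding $M_\sigma$ is $\prod_sa_{h_s}(\sigma)/h_s!$. Since $a_h(\tau_k)=a_h(I_k)$ for all $h$ [2], equality holds. ∎

### 2.6. Proof of Theorem 1(c)

Let $\zeta=0^k101^k$, a Dyck word of semilength $k+1$. We claim that for every state $\rho$,
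$$T_\rho+\sum T_{\tilde\rho}\ \le\ \zeta(T_\rho), \tag{6}$$
where the sum runs over all sequences of choices along $\zeta$ starting from $\rho$, and $\tilde\rho$ is the resulting state.

Indeed, let the first closer choose the first new stub. After $0^k10$ we are in the situation of Lemma 6, with $a=t$ and $m=t+1$. The next letter gives the surplus $T_\rho\otimes\det$. For the remaining $t$ letters we have $D^t(T_\rho\otimes\det)\ge T_\rho$, because tensoring with $\det$ adds one box to each of the $t$ rows. Using Proposition 4 for all other terms gives (6).

Distinct occurrences of $\zeta$ as a factor of a word are disjoint, since no nonempty proper suffix of $\zeta$ is also a prefix. Apply (6) at each occurrence in $w$, and Proposition 4 at the other closers. By (2),
$$g(w,I_k)\ge\sum_Zg(w\setminus Z,\tau_k),$$
where $Z$ runs over all sets of occurrences of $\zeta$ in $w$, and $w\setminus Z$ is obtained by deleting them.

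A pair $(w,Z)$ is the same as a Dyck word, of semilength $n$ say, with any number of copies of $\zeta$ inserted in each of its $2n+1$ gaps. So for $0<x<1$,
$$\sum_ng_n(I_k)\,x^n\ \ge\ \sum_ng_n(\tau_k)\,x^n(1-x^{k+1})^{-2n-1}.$$
The left side converges for $x<1/\mu$, since the walks in (2) have at most $2t$ options at each step. For such $x$ we get
$$\limsup g_n(\tau_k)^{1/n}\le(1-x^{k+1})^2/x .$$
Let $x\to1/\mu$. The value of $\lim g_n(I_k)^{1/n}$ is from [7]. ∎

## 3. Proof of Theorem 2

Cells have Cartesian coordinates. A set $S\subseteq[n]^2$ is a *skew shape* if it contains every rectangle whose north-west and south-east corners it contains. A *transversal* of $S$ is a permutation $\pi\in S_n$ whose points $(i,\pi(i))$ all lie in $S$. An *occurrence* of a pattern is a copy of it whose bounding rectangle lies in $S$.

### Part (a)

The argument is an elementary form of a classical fact about ladder determinantal ideals [13]. The recent preprint [12] uses such ideals to reprove $I_k\cong J_k$. I have seen only excerpts of [12]; these treat Ferrers boards and not the skew case.

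For a transversal $\pi$ of $S$, regard $m_\pi(X)=\prod_iX_{i,\pi(i)}$ as a function on the real $n\times n$ matrices of rank less than $t$. Let $\mathcal E$ be the span of these functions.

*The $I_t$-avoiding transversals span $\mathcal E$.* Suppose that $\pi$ has an occurrence of $I_t$. The $t\times t$ minor through its points vanishes. Multiply this minor by the other $n-t$ factors of $m_\pi$. The resulting relation expresses $m_\pi$ through functions $m_{\pi'}$ with $\pi'$ lexicographically larger than $\pi$. Each $\pi'$ is a transversal of $S$, because the bounding rectangle lies in $S$. Now use downward induction.

*The $J_t$-avoiding transversals give linearly independent functions.* In a skew shape, every decreasing subsequence has its bounding rectangle in the shape. So a $J_t$-avoiding transversal $\pi$ can be partitioned into fewer than $t$ increasing subsequences.

Let $X^\pi_{ij}=1$ if position $i$ and value $j$ belong to the same subsequence, and $X^\pi_{ij}=0$ otherwise. This matrix has rank less than $t$, and $m_\pi(X^\pi)=1$. If $m_{\pi'}(X^\pi)\ne0$, then $\pi'$ is obtained from $\pi$ by rearranging values within these increasing subsequences, so $\pi'\ge\pi$ lexicographically. The evaluation matrix is therefore unitriangular.

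An independent set is no larger than a spanning set, which proves (a). ∎

### Part (b)

We use a two-sided form of the colouring argument of [2, 17]. The implication for the numbers $a_n$, without strictness, is noted in [8].

Matchings with base $w$ correspond to transversals of the board
$$\Lambda=\{(i,j):\text{the $i$-th opener precedes the $j$-th closer}\},$$
which is closed under moving north or west. Copies of $M_\sigma$ correspond to occurrences of $\sigma$.

For a transversal $\pi$, let $S(\pi)$ be the set of cells of $\Lambda$ that have an occurrence of $\alpha$ strictly to the north-west and an occurrence of $\beta$ strictly to the south-east. The second condition is void if $\beta$ is empty. Then $S(\pi)$ is a skew shape. Call the points of $\pi$ in $S(\pi)$ *inner*, and the others *outer*.

If a cell has an occurrence of $\alpha$ to its north-west, it has one consisting of outer points. To see this, choose one whose rightmost point is as far left as possible. An inner point in it would provide an occurrence further left. The symmetric statement holds for $\beta$.

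Delete the rows and columns of the outer points from $S(\pi)$, obtaining a skew shape $S'$. Let $\pi'$ be obtained by replacing the inner points with any transversal of $S'$. Then $S(\pi')=S(\pi)$. Indeed, the outer occurrences persist, and an occurrence using a new point can be replaced by an outer occurrence beyond that point.

So the transversals of $\Lambda$ split into classes, each in bijection with all transversals of some skew shape $S'$. For nonempty $\gamma$, a member of the class contains $\alpha\ominus\gamma\ominus\beta$ exactly when its inner points contain $\gamma$ in $S'$. Applying (a) in each class gives $\preceq$.

For strictness, let $S_0$ be $[t+1]^2$ without the corners $(1,t+1)$ and $(t+1,1)$. The only rectangles in $S_0$ with at least $t$ rows and $t$ columns are $[1,t]^2$ and $[2,t+1]^2$. So the transversals of $S_0$ containing $\gamma\in S_t$ are $\gamma\oplus1$ and $1\oplus\gamma$. These coincide for $I_t$ and differ for $J_t$. It therefore suffices to construct a class with $S'=S_0$.

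Delete the lowest point from one copy of $\alpha$, and the rightmost point from another. Let $R$ be the direct sum of the two results if $\alpha$ is sum-indecomposable, and their skew sum otherwise. In the second case $\alpha$ is skew-indecomposable, so $R$ avoids $\alpha$ in both cases.

Start with the points $(i,i)$ for $i\in[t+1]$, and place $R$ in the region $x<1$, $y>t+1$. Complete the first copy of $\alpha$ by a point with $x<1$ and $y=t+\frac12$. Complete the second by a point with $x=\frac32$ and $y>t+1$. Every cell of $[t+1]^2$ except $(1,t+1)$ now has a copy of $\alpha$ to its north-west. That cell and the $2|\alpha|$ added points do not.

If $\beta$ is empty, standardize the coordinates and take the square board without its south-east corner cell. If $\beta$ is nonempty, add the analogous configuration for $\beta$ in the south-east and take the full square board. In both cases $S'=S_0$. In the second case, further points placed north-east of everything are outer and leave $S'$ unchanged. This gives strictness for all $n\ge2|\alpha|+2|\beta|+t+1$. ∎

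### Part (c)

The reverse of a layered pattern has the form $I_{t_1}\ominus\dots\ominus I_{t_r}$. Start from $J_k=J_{t_1}\ominus\dots\ominus J_{t_r}$ and replace one block at a time. The proof of $\preceq$ above also applies when $\alpha$ is empty, so no replacement decreases $a_n$. Reversal preserves $a_n$. ∎

## 4. Proof of Theorem 3

For $\sigma\in S_k$, let $\operatorname{top}_h\sigma$ be the pattern formed by its $h$ largest values. For $h<k\le n$, let $N_\sigma(h,n)$ count the permutations of length $n$ that contain $\sigma$ and whose first $h$ entries form the pattern $\operatorname{top}_h\sigma$.

**Lemma 7.** *If $\sigma,\sigma'\in S_k$ and $\sigma\cong\sigma'$, then $N_\sigma=N_{\sigma'}$.*

*Proof.* Let $w=0^k1^{k-h}0^{n-h}1^n$. A matching with base $w$ is given by the permutations $\pi_1\in S_k$ and $\pi_2\in S_n$ at its two peaks. The only condition on this pair is that the first $h$ entries of $\pi_2$ form $\operatorname{top}_h\pi_1$.

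The matching avoids $M_\sigma$ exactly when $\pi_2$ avoids $\sigma$ and $\pi_1\ne\sigma$. Each $\pi_2$ admits $k!/h!$ choices of $\pi_1$. Therefore
$$g(w,\sigma)=\frac{k!}{h!}\,a_n(\sigma)-\Big(\frac{n!}{h!}-N_\sigma(h,n)\Big).$$
Both $g(w,\sigma)$ and $a_n(\sigma)$ are invariants of $\cong$. ∎

**Corollary 8.** *For $k\ge4$, $\tau_k\not\cong\bar\tau_k$.*

*Proof.* We have $\operatorname{top}_3\tau_k=321$. In a permutation of length $k+1$ beginning with this pattern, every subsequence of length $k$ begins with a descent. So $N_{\tau_k}(3,k+1)=0$. On the other hand, $\operatorname{top}_3\bar\tau_k=213$, and $N_{\bar\tau_k}(3,k+1)$ counts the permutation $(k-1,k-2,k+1,k-3,\dots,1,k)$. ∎

Now let $m\ge2$, $p\ge1$ and $k=2m+7+p$. Define
$$\kappa=(7,8,\dots,m+6,\ 4,\ 1,\ m+7,\ 2,3,5,6)\in S_{m+7}.$$
For each $\pi\in S_p$ avoiding $I_m$, put
$$\sigma_\pi=\kappa\oplus(I_m\ominus\pi)\in S_k .$$

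**Proposition 9.** *The patterns $\sigma_\pi$ are pairwise inequivalent.*

*Proof.* Fix $2\le r\le p$, and put $h=m+r$ and $n=h+k-m-2$. Then $\operatorname{top}_h\sigma_\pi=I_m\ominus\operatorname{top}_r\pi$. This pattern avoids $I_{m+1}$, and its only copy of $I_m$ is its initial block. We compute $N_{\sigma_\pi}(h,n)$.

Let $\omega\in S_n$ have a prefix of length $h$ with this pattern. The first $m+3$ entries of $\sigma_\pi$ contain $I_{m+1}$. So a copy of $\sigma_\pi$ in $\omega$ uses at most $m+2$ entries of the prefix. It must therefore use exactly $m+2$, together with all $k-m-2$ entries of the remaining suffix.

This determines the pattern of the suffix. The prefix entries used form $I_m\ominus21$, so they are the initial block followed by an inversion of $\operatorname{top}_r\pi$.

With the patterns of prefix and suffix fixed, $\omega$ corresponds bijectively to a weakly increasing function $f:[h]\to\{0,\dots,n-h\}$. Here $f(v)$ is the number of suffix entries smaller than the $v$-th smallest prefix entry.

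Among the last $k-m-2$ entries of $\sigma_\pi$, none is smaller than 1, two are smaller than 4, and four are smaller than each of $7,\dots,m+6$. So $\omega$ contains $\sigma_\pi$ if and only if $f(v)=4$ for all $v>r$ and
$$f(a)=0,\ f(b)=2\quad\text{for some values }a<b\text{ with }b\text{ left of }a\text{ in }\operatorname{top}_r\pi. \tag{7}$$
Hence $N_{\sigma_\pi}(h,n)$ is the number of weakly increasing functions $f:[r]\to\{0,1,2,3,4\}$ satisfying (7).

Now let $\pi\ne\pi'$, and choose the least $r$ with $\operatorname{top}_r\pi\ne\operatorname{top}_r\pi'$. These two patterns differ only in the place where the entry 1 is inserted. Say it is further right in $\operatorname{top}_r\pi'$. Then, as pairs of values, the inversions of $\operatorname{top}_r\pi'$ include all those of $\operatorname{top}_r\pi$ and at least one further pair $(b,1)$.

Every $f$ counted for $\pi$ is therefore counted for $\pi'$. The function
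$$f(1)=0,\qquad f(v)=1\ \ (1<v<b),\qquad f(b)=2,\qquad f(v)=3\ \ (b<v\le r)$$
is counted for $\pi'$ only. Thus $N_{\sigma_\pi}(h,n)<N_{\sigma_{\pi'}}(h,n)$, and Lemma 7 applies. ∎

To finish, let $k\ge64$ and take $m=\lceil3\sqrt k\,\rceil$. Then $p=k-2m-7\ge k-6\sqrt k-9\ge7$. The proportion of permutations in $S_p$ containing $I_m$ is at most
$$\binom pm\frac1{m!}\le\Big(\frac{e^2p}{m^2}\Big)^m\le\Big(\frac{e^2}9\Big)^m<\frac12 .$$
By Proposition 9, there are at least $p!/2\ge(p-1)!$ classes. There are at most $k!$, and Theorem 3 follows. ∎
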